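\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\agm}{\operatorname{agm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}

\begin{document}

\title{The magnetic double integral at arbitrary field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ausserlechner's double integral describes a Hall plate to first order in the magnetic field.
We extend it to two moduli and an arbitrary Hall angle, and prove a differential system and an involution for the extended integral.
At angle zero these reduce to theorems of Broadhurst--Zudilin and Glasser--Zhou.
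We show that the ``hidden symmetry'' of Hall plates holds at every field strength, and we determine all symmetries of this kind between plates with any numbers of contacts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The complete elliptic integral
$$
K(f)=\int_0^{\pi/2}\frac{\d\alpha}{\sqrt{1-f^2\sin^2\alpha}}
=\int_0^{\pi/2}\frac{\d\alpha}{\sqrt{1-2f\cos2\alpha+f^2}}
=\frac{\pi/2}{\agm(1+f,1-f)}
$$
is tied to its complementary integral by Landen's formula
$$
K\bigl(\sqrt{1-f^2}\bigr)=\frac2{1+f}\,K(f^*),\qquad\text{where}\quad f^*=\frac{1-f}{1+f}.
$$
The involution $f\mapsto f^*$ also occurs in the theory of Hall plates. Ausserlechner \cite{Au16} expressed the weak-field output voltage of a plate with four equal contacts through
$$
I_2(f)=(1+f)\iint_{\pi/2>\alpha>\beta>0}\frac{\d\alpha\,\d\beta}{\sqrt{(1-2f\cos2\alpha+f^2)(1+2f\cos2\beta+f^2)}},
$$
and found numerically that $I_2(f^*)=I_2(f)$. Broadhurst and Zudilin \cite[Theorem~1]{BZ19} derived this from the differential equation
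\begin{equation}
\Lambda\,\frac{I_2(f)}{1+f}=R(f),\qquad R(f)=2\biggl(\frac{2f}{1+f^2}\biggr)^2-1,
\label{BZ}
\end{equation}
in which $\Lambda=f^{-1}\bigl(\theta^3-2f(\theta^3+\theta)f+f^2\theta^3f^2\bigr)$ and $\theta=f\,\d/\d f$.

Plates with two mirror axes lead to an integral with two moduli. Its invariance, the ``hidden symmetry'' of \cite{Au17}, was proved by Glasser and Zhou \cite{GZ18}. A second proof, by inhomogeneous differential equations, appears in \cite{AGZ20} together with an analogue for three contacts. Similar inhomogeneous equations arise for regulators of higher Chow cycles \cite{Sa22,NS25}. The integrality conjecture of \cite{BZ19} was settled by Li and Neururer \cite{LN19}.

The Hall plate identities just listed concern only the first order in the magnetic field. At finite field, Ausserlechner \cite{Au19,Au23} related every plate to its complement, in which contacts and insulating arcs change places. This accounts for the case of equal moduli. For unequal moduli the two plates in the hidden symmetry are not complementary, and we know of no result beyond first order.

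Here we remove the restriction to weak fields. Theorems~\ref{th1} and~\ref{th2} give the differential equation and the involution for two moduli and every Hall angle, and Theorem~\ref{th3} is the exact hidden symmetry. Its source is an algebraic curve that splits into two pieces. Theorem~\ref{th4} shows that every symmetry of this kind, for any numbers of contacts, arises from such a splitting. Combined with a recent theorem of Behajaina, K\"onig and Neftin \cite{BKN26}, this leaves only complementation, coverings, and special pairs of plates with $4$, $7$, $11$, $13$, $15$, $21$ or $31$ contacts.

\section{Preliminaries}
\label{sec:pre}

Let $f,g,\kappa\in(-1,1)$; the Hall angle will be $\pi\kappa/2$. Throughout,
$$
m=1+fg,\qquad p=f(1-f^2),\qquad q=g(1-g^2),\qquad E=\frac{(f+g)(1-fg)}{m^2},
$$
and $M_f=\partial_f\,p\,\partial_f-f$, $M_g=\partial_g\,q\,\partial_g-g$. For $0<\alpha<\pi/2$ define $X$, $Y$ and $W$ by
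\begin{gather*}
X=1-2f\cos2\alpha+f^2,\qquad Y=1+2g\cos2\alpha+g^2,\\
\sinh W=\frac{f-g-(1-fg)\cos2\alpha}{m\sin2\alpha},\qquad\text{so that}\quad
\cosh W=\frac{\sqrt{XY}}{m\sin2\alpha}.
\end{gather*}
The function $W$ increases from $-\infty$ to $\infty$, and $e^W\cot\alpha$ is positive and analytic on the closed interval $[0,\pi/2]$. Hence the integrals
$$
u_\kappa=\int_0^{\pi/2}\frac{e^{\kappa W}\d\alpha}{\sqrt X},\qquad
v_\kappa=\int_0^{\pi/2}\frac{e^{\kappa W}\d\alpha}{\sqrt Y}
$$
are analytic in $(f,g,\kappa)$. They deform $u_0=K(f)$ and $v_0=K(g)$. Put $u_\pm=\frac12(u_\kappa\pm u_{-\kappa})$ and $v_\pm=\frac12(v_\kappa\pm v_{-\kappa})$. Our double integral is the analytic function
\begin{equation}
\cI=\cI_\kappa(f,g)=\iint_{\pi/2>\alpha>\beta>0}\frac{\cosh\bigl(\kappa W(\alpha)+\kappa W(\beta)\bigr)}{\sqrt{X(\alpha)Y(\beta)}}\,\d\alpha\,\d\beta-u_-v_-.
\label{dint}
\end{equation}
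In particular, $I_2(f)=(1+f)\cI_0(f,f)$.

\begin{theorem}
\label{th1}
For all $f,g,\kappa\in(-1,1)$ we have
\begin{equation}
(M_f+\kappa^2E)\,\cI=(M_g+\kappa^2E)\,\cI=-\frac N{2m},
\label{sys1}
\end{equation}
where the analytic function $N=N_\kappa(f,g)$ satisfies
\begin{equation}
\partial_fN=\frac{4\kappa^2q}{m^2}\,\partial_g(m\cI),\qquad
\partial_gN=\frac{4\kappa^2p}{m^2}\,\partial_f(m\cI),\qquad
N_\kappa(0,0)=\frac{\pi\kappa}{\sin\pi\kappa}.
\label{sys2}
\end{equation}
\end{theorem}

\begin{theorem}
\label{th2}
For $0<f,g<1$ and $|\kappa|<1$ we have
$$
\cI_\kappa(f^*,g^*)=\tfrac12(1+f)(1+g)\,\cI_\kappa(f,g).
$$
\end{theorem}

At $\kappa=0$, Theorem~\ref{th2} is the identity of \cite{GZ18}, and $N=1$ in Theorem~\ref{th1}. We prove Theorem~\ref{th2} in Section~\ref{sec:inv} and Theorem~\ref{th1} in Section~\ref{sec:DE}. First we show how \eqref{BZ} deforms.

\begin{lemma}
\label{lem1}
Let $y(f)=\cI_\kappa(f,f)$ and $w=f(1-f^2)/(1+f^2)$. Equations \eqref{sys1} and \eqref{sys2} imply
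\begin{equation}
\Lambda y+16\kappa^2w\,\frac{\d(wy)}{\d f}=R(f)\biggl(\frac{\pi\kappa}{\sin\pi\kappa}+4\kappa^2\int_0^fR(t)y(t)\,\d t\biggr).
\label{diag}
\end{equation}
The case $\kappa=0$ is \eqref{BZ}.
\end{lemma}

\begin{proof}
The substitution $(f,g,\alpha)\mapsto(g,f,\pi/2-\alpha)$ interchanges $X$ and $Y$ and changes the sign of $W$. So $\cI$ is symmetric in $f$ and $g$, and by \eqref{sys1} so are $N$ and $H=\kappa^2E\cI+N/(2m)$. Put $\delta_f=p\,\partial_f$ and $\delta_g=q\,\partial_g$. Then $\delta_f^2\cI=p(f\cI-H)$.

Now restrict to $f=g$, and let a prime denote the derivative along this line. Each partial derivative of a symmetric function is half of its derivative along the line. Therefore
\begin{align*}
\Bigl(p\frac\d{\d f}\Bigr)^3y&=(\delta_f+\delta_g)^3\cI=2(\delta_f+3\delta_g)\delta_f^2\cI\\
&=2pp'(fy-H)+2p^2(y+2fy'-2H').
\end{align*}
Testing on powers of $f$ gives $\Lambda=p^{-1}(p\,\d/\d f)^3-4pf\,\d/\d f-2(pf)'$, so that $\Lambda y=-2p'H-4pH'$. We have $E=2w/m$ and $(p/m^2)'=-R/m$. Hence
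$$
\Lambda y=Rh-2wh',\qquad\text{where}\quad h=2mH=N+4\kappa^2wy.
$$
By \eqref{sys2}, $N'=4\kappa^2pm^{-2}(my)'=4\kappa^2\bigl((wy)'+Ry\bigr)$. Thus
$h=N_\kappa(0,0)+8\kappa^2wy+4\kappa^2\int_0^fRy$, and substitution gives \eqref{diag}.
\end{proof}

\section{Hall plates}
\label{sec:plates}

A \emph{plate} with $n\ge2$ contacts is the upper half-plane $\bH$ with $2n$ boundary points $a_1,b_1,\dots,a_n,b_n$ in cyclic order. Its \emph{contacts} are the arcs $C_j=(a_j,b_j)$ and its \emph{gaps} are the arcs $G_j=(b_j,a_{j+1})$, with indices modulo $n$. We encode it by a real rational function $r$ with simple zeros $b_j$ and simple poles $a_j$, negative on the contacts. This function is unique up to a positive factor. It maps $\bH$ to $\bH$, and it maps each contact onto $(-\infty,0)$ and each gap onto $(0,\infty)$ with positive derivative. In a coordinate $t$ for which the $2n$ points are finite, $r=B/A$ with polynomials $A,B$ of degree $n$.

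We use the Schwarz--Christoffel description of the Hall effect; compare \cite{HB18,Au23}. Let $\Omega$ be the space of real rational differentials whose poles are simple and lie among the $b_j$. Its elements are $\eta=P\,\d t/B$ with $\deg P\le n-2$. Put $s=(1+\kappa)/2$ and write
$$
F=\int r^s\eta=\varphi+e^{i\pi s}\psi
$$
with real $\varphi$ and $\psi$. The function $F$ is holomorphic in $\bH$ and continuous up to the boundary. The potential $\varphi$ has a constant value $\varphi_j$ on $C_j$, and the stream function $\psi$ is constant on each gap. The Cauchy--Riemann equations say that the electric field is the current density rotated through $\pi\kappa/2$. (The unit of resistance is the sheet resistance divided by $\cos(\pi\kappa/2)$.) The currents and voltages are
$$
J_j=\int_{C_j}\d\psi=\int_{C_j}|r|^s\eta,\qquad
V_j=\varphi_{j+1}-\varphi_j=\int_{G_j}|r|^s\eta.
$$
We call $(J,V)$ a \emph{state} at field $\kappa$. Both vectors lie in the space $\bR_0^n$ of vectors with sum zero. For $\eta\ne0$, Stokes' theorem gives
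$$
0<\iint_\bH\Bigl|\frac{\d F}{\d t}\Bigr|^2=\sin\pi s\sum_j\varphi_jJ_j.
$$
Hence $\eta\mapsto J$ and $\eta\mapsto V$ are isomorphisms $\Omega\to\bR_0^n$.

Part (a) of the next lemma is the well-known reverse-field reciprocity.

\begin{lemma}
\label{lem2}
Consider two states of one plate, at fields $\kappa$ and $\tilde\kappa$.

\textup{(a)} If $\tilde\kappa=-\kappa$, then $\sum_j\varphi_j\tilde J_j=\sum_j\tilde\varphi_jJ_j$.

\textup{(b)} If $\tilde\kappa=\kappa$, then $\sum_j(\varphi_j\tilde J_j-\tilde\varphi_jJ_j)=2\sin\frac{\pi\kappa}2\oint\varphi\,\d\tilde\varphi$, the integral being over the boundary.
\end{lemma}

\begin{proof}
By Cauchy's theorem $e^{-i\pi(s+\tilde s)}\oint F\,\d\tilde F=0$. The imaginary part of this equation is
$$
\sin\pi(s+\tilde s)\oint\varphi\,\d\tilde\varphi+\sin\pi s\sum_j\varphi_j\tilde J_j-\sin\pi\tilde s\sum_j\tilde\varphi_jJ_j=0.
$$
Take $\tilde s=1-s$ for (a) and $\tilde s=s$ for (b).
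\end{proof}

Next we move states from one plate to another, by analogy with the transplantation of eigenfunctions between isospectral manifolds \cite{Su85,Be92}. Until the end of Section~\ref{sec:sym}, primes label a second plate and are not derivatives. The curves
$$
\Gamma_c:\quad r'(t')=c\,r(t)
$$
form a pencil of bidegree $(n,n')$ in $\bP^1\times\bP^1$. Its base points are $(a_j,a_k')$ and $(b_j,b_k')$. At a base point either $(r,r')$ or $(1/r,1/r')$ is a system of local coordinates. In it the curves $\Gamma_c$ are the lines through the origin.

Let $c\ne0$ be real. Let $\mathcal A$ and $\mathcal A'$ be arcs (contacts or gaps) of the two plates, such that $cr$ on $\mathcal A$ and $r'$ on $\mathcal A'$ have the same sign. Then $\Gamma_c\cap(\mathcal A\times\mathcal A')$ is the graph of a diffeomorphism, which preserves orientation exactly when $c>0$. The closure of this graph joins two base points and consists of smooth points of $\Gamma_c$, so it lies on a single component. If $Z$ is a union of components of $\Gamma_c$, write $\mathcal A\sim\mathcal A'$ when the graph lies on $Z$.

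\begin{lemma}
\label{lem3}
For $\eta\in\Omega$, pull $\eta$ back to the normalisation of $Z$, and let $\eta'$ be its trace to the $t'$-line. Then $\eta'\in\Omega'$, and for $0<s<1$
$$
\int_{\mathcal A'}|r'|^s\eta'=\sgn(c)\,|c|^s\sum_{\mathcal A\sim\mathcal A'}\int_{\mathcal A}|r|^s\eta.
$$
\end{lemma}

\begin{proof}
Pull-back and trace take differentials with at most simple poles to differentials of the same kind. The poles of $\eta'$ can only lie where $r'=cr=0$. On $\mathcal A'$, the form $\eta'$ is the sum of the pull-backs of $\eta$ under the diffeomorphisms $\mathcal A'\to\mathcal A$ with $\mathcal A\sim\mathcal A'$. So it is real, and the formula is a change of variable.
\end{proof}

After the scalar $\sgn(c)|c|^s$ is removed, this is a map of states that does not depend on $\kappa$. We call it the \emph{transplantation} along $Z$. For $c<0$ it exchanges currents and voltages. For $c>0$ it is $(J,V)\mapsto(T_ZJ,T_ZV)$, where
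\begin{equation}
(T_Z)_{kj}=\begin{cases}1&\text{if }(b_j,b_k')\in Z,\\0&\text{otherwise.}\end{cases}
\label{TZ}
\end{equation}
Indeed, the graphs in $C_j\times C_k'$ and $G_j\times G_k'$ meet at $(b_j,b_k')$. Every row of $T_Z$ has the same positive sum, namely the degree of $Z$ over the $t'$-line. Hence $T_Z$ vanishes on $\bR_0^n$ if and only if $Z$ is the whole of $\Gamma_c$.

\section{The involution}
\label{sec:inv}

Let $0<f,g<1$. Define acute angles $x_1,x_2$ by
\begin{gather*}
(\sin x_1,\cos x_2)=(1-f,1+f)\sqrt{\frac g{(f+g)m}},\\
(\sin x_2,\cos x_1)=(1-g,1+g)\sqrt{\frac f{(f+g)m}}.
\end{gather*}
Then $f^*=\sin x_1/\cos x_2$ and $g^*=\sin x_2/\cos x_1$, and every pair of positive angles with $x_1+x_2<\pi/2$ occurs. Parametrise the boundary of $\bH$ by $t=\tan(x/2)$. Let $\Pi(f,g)$ be the plate with
$$
r=\frac{B(x)}{A(x)},\quad B(x)=\sin(x-x_1)\cos(x-x_2),\quad A(x)=\sin(x+x_1)\cos(x+x_2).
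$$
It is a disc with contacts $C_1,\dots,C_4$ centred at $x=0,\frac\pi2,\pi,\frac{3\pi}2$, of half-widths $x_1,x_2,x_1,x_2$.

The forms in $\Omega$ that are odd under $x\mapsto x+\pi$ give the states with $J_{j+2}=-J_j$ and $V_{j+2}=-V_j$. On these states the resistance matrix $\cR=\cR_\kappa(f,g)$ is defined by
$$
\begin{pmatrix}\varphi_1-\varphi_3\\\varphi_2-\varphi_4\end{pmatrix}
=\begin{pmatrix}-V_1-V_2\\V_1-V_2\end{pmatrix}
=\cR\begin{pmatrix}J_1\\J_2\end{pmatrix}.
$$

\begin{theorem}
\label{th3}
For $0<f,g<1$ and $|\kappa|<1$, the resistance matrix has the form
$\cR=\left(\begin{smallmatrix}\lambda_1&-\lambda_H\\\lambda_H&\lambda_2\end{smallmatrix}\right)$, and
$$
\cR_\kappa(f^*,g^*)=\frac2{\lambda_1\lambda_2+\lambda_H^2}\begin{pmatrix}\lambda_2&-\lambda_H\\\lambda_H&\lambda_1\end{pmatrix}.
$$
In particular, $\lambda_H/\sqrt{\lambda_1\lambda_2}$ is the same for $\Pi(f,g)$ and $\Pi(f^*,g^*)$ at every field.
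\end{theorem}

The last ratio is the quantity whose weak-field invariance is the subject of \cite{Au17}. The case $f=g$ of Theorem~\ref{th3} is due to Ausserlechner; see \cite{Au19} and \cite[Eq.~(38)]{Au23}.

\begin{proof}[Proof of Theorems~\textup{\ref{th2}} and~\textup{\ref{th3}}]
\emph{Voltages.} A basis of odd forms is
$$
\eta_1=\frac{\cos x_2}{1+f}\,\frac{\cos x\,\d x}{B(x)},\qquad
\eta_2=\frac{\cos x_1}{1+g}\,\frac{\sin x\,\d x}{B(x)}.
$$
We have
$$
AB=(\sin^2x-\sin^2x_1)(\cos^2x_2-\sin^2x),\qquad A+B=\cos(x_1+x_2)\sin2x,
$$
and $\cos(x_1+x_2)=2\sqrt{fg}/m$. On $G_1$ substitute $\sin^2x=\sin^2x_1\cos^2\alpha+\cos^2x_2\sin^2\alpha$. This gives
$$
\sin^2x=\frac{gX}{(f+g)m},\qquad\cos^2x=\frac{fY}{(f+g)m},\qquad
\frac{\sin x\cos x\,\d x}{\sqrt{AB}}=\d\alpha,
$$
and $(A+B)/(2\sqrt{AB})=\cosh W$. Both $r$ and $W$ increase, so $r=e^{2W}$. Therefore, on $G_1$,
\begin{equation}
r^s\eta_1=\frac{e^{\kappa W}\d\alpha}{\sqrt X},\qquad r^s\eta_2=\frac{e^{\kappa W}\d\alpha}{\sqrt Y}.
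\label{forms}
\end{equation}
The reflection $x\mapsto\pi-x$ takes $G_1$ to $G_2$, preserves $AB$ and inverts $r$. Since $B<0$ on $G_2$, we get
\begin{equation}
(V_1,V_2)=(u_\kappa,u_{-\kappa})\ \text{ for }\eta_1,\qquad
(V_1,V_2)=(v_\kappa,-v_{-\kappa})\ \text{ for }\eta_2.
\label{volt}
\end{equation}

\emph{The splitting.} Define an acute angle $x_0$ by
$$
\tan^2x_0=\frac{\tan x_1}{\tan x_2}=\frac{g(1-f^2)}{f(1-g^2)}.
$$
Then
\begin{equation}
\xi(x):=\frac{r-1}{r+1}=\tan(x_1+x_2)\,\frac{\sin^2x-\sin^2x_0}{\sin x\cos x}.
\label{xi}
\end{equation}
Take $\Pi(f^*,g^*)$ as the second plate. From $\tan(x_1+x_2)=(1-fg)/(2\sqrt{fg})$ we find
$$
x_0'=\frac\pi2-x_0,\qquad\tan(x_1+x_2)\tan(x_1'+x_2')=\frac1{\sin2x_0}.
$$
Expanding both sides now verifies the identity
\begin{equation}
1-\xi(x)\xi'(x')=\frac{\sin2x_0}{\sin2x\sin2x'}\,(\Theta^2-1),\qquad
\Theta=\frac{\sin x\cos x'}{\sin x_0}+\frac{\cos x\sin x'}{\cos x_0}.
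\label{split}
\end{equation}
The equation $\xi\xi'=1$ means $r'=-r$. So $\Gamma_{-1}$ is the union of the two curves $\Theta=\pm1$, each of bidegree $(2,2)$.

Let $Z$ be the curve $\Theta=1$. It is invariant under $(x,x')\mapsto(x+\pi,x'+\pi)$, so its transplantation preserves oddness. The points $x'=0,\frac\pi2,x_0',\pi-x_0'$ lie in $C_1',C_2',G_1',G_2'$. The solutions of $\Theta=1$ over them are, respectively,
$$
x\in\{x_0,\pi-x_0\},\quad\{x_0,-x_0\},\quad\{0,\tfrac\pi2\},\quad\{0,-\tfrac\pi2\}.
$$
For an odd form $\eta$, Lemma~\ref{lem3} therefore gives
\begin{equation}
(J_1',J_2')=-(V_1+V_2,V_1-V_2),\qquad(V_1',V_2')=-(J_1+J_2,J_1-J_2).
\label{trans}
\end{equation}
With $S=\operatorname{diag}(1,-1)$ this says that
\begin{equation}
\cR_\kappa(f^*,g^*)\,S\,\cR_\kappa(f,g)=2S.
\label{RSR}
\end{equation}

\emph{Currents.} At $\kappa=0$ the substitutions $\sin x=\sin x_1\sin\beta$ on $C_1$ and $\cos x=\sin x_2\sin\beta$ on $C_2$ give
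$$
(J_1,J_2)=\Bigl(-\frac{2K(f^*)}{1+f},0\Bigr)\ \text{ for }\eta_1,\qquad
(J_1,J_2)=\Bigl(0,\frac{2K(g^*)}{1+g}\Bigr)\ \text{ for }\eta_2.
$$
The zeros come from parity. A form is determined by its voltages at $\kappa=0$. So \eqref{trans}, compared with \eqref{volt} for the second plate, shows that Lemma~\ref{lem3} sends $\eta_1$ and $\eta_2$ to $2/(1+f)$ and $-2/(1+g)$ times the corresponding basis forms of $\Pi(f^*,g^*)$. This statement does not involve $\kappa$. Write
\begin{equation}
\hat u(f,g)=\frac2{1+f}\,u(f^*,g^*),\qquad\hat v(f,g)=\frac2{1+g}\,v(f^*,g^*).
\label{hat}
\end{equation}
Using \eqref{volt} and \eqref{trans} again, we obtain for every $\kappa$:
$$
\begin{array}{c|cccc}
&J_1&J_2&\varphi_1-\varphi_3&\varphi_2-\varphi_4\\\hline
\eta_1&-\hat u_+&-\hat u_-&-2u_+&2u_-\\
\eta_2&\hat v_-&\hat v_+&-2v_-&2v_+
\end{array}
$$
The table gives $\cR_{-\kappa}=S\cR_\kappa S$, while Lemma~\ref{lem2}(a) gives $\cR_{-\kappa}=\cR_\kappa^{\mathsf t}$. So $\cR$ has the stated form, and \eqref{RSR} becomes $\cR_\kappa(f^*,g^*)\cR_\kappa(f,g)^{\mathsf t}=2$. This proves Theorem~\ref{th3}.

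\emph{The double integral.} Let $\varphi$ and $\tilde\varphi$ come from $\eta_1$ and $\eta_2$ at the same field $\kappa$. Normalise $\varphi$ to be odd, so that $\varphi_2=u_-$. By \eqref{forms}, the gaps $G_1$ (upper signs) and $G_2$ (lower signs) contribute
$$
\pm\int_0^{\pi/2}\biggl(u_-\mp\int_\beta^{\pi/2}\frac{e^{\pm\kappa W(\alpha)}\d\alpha}{\sqrt{X(\alpha)}}\biggr)\frac{e^{\pm\kappa W(\beta)}\d\beta}{\sqrt{Y(\beta)}}
$$
to $\oint\varphi\,\d\tilde\varphi$. These add up to $-2\cI$, and $G_3$, $G_4$ together contribute the same. With the table, parts (a) and (b) of Lemma~\ref{lem2} read
\begin{align*}
(u_+\hat v_-+v_-\hat u_+)+(u_-\hat v_++v_+\hat u_-)&=0,\\
(u_+\hat v_-+v_-\hat u_+)-(u_-\hat v_++v_+\hat u_-)&=4\sin\tfrac{\pi\kappa}2\cdot\cI.
\end{align*}
Hence
\begin{equation}
2\sin\tfrac{\pi\kappa}2\cdot\cI=u_+\hat v_-+v_-\hat u_+.
\label{det}
\end{equation}
Since $(1+f)(1+f^*)=2$, the right-hand side is multiplied by $\frac12(1+f)(1+g)$ under $(f,g)\mapsto(f^*,g^*)$. This proves Theorem~\ref{th2} for $\kappa\ne0$. The case $\kappa=0$ follows by continuity.
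\end{proof}

\section{Symmetries of Hall plates}
\label{sec:sym}

Consider two arbitrary plates, and a pair $(T,\tilde T)$ of linear maps $\bR_0^n\to\bR_0^{n'}$ that do not depend on $\kappa$. We call the pair a \emph{direct symmetry} if, at every field $\kappa\in(-1,1)$, $(TJ,\tilde TV)$ is a state of the second plate whenever $(J,V)$ is a state of the first. We call it a \emph{crossed symmetry} if the same holds with $(TV,\tilde TJ)$. Complementation, combined with a reflection, is a crossed symmetry, and so is the hidden symmetry \eqref{trans}.

\begin{theorem}
\label{th4}
The direct symmetries are exactly the real linear combinations of the transplantations along irreducible components of the curves $\Gamma_c$ with $c>0$. The same holds for crossed symmetries and $c<0$. In particular, a non-zero direct \textup(crossed\textup) symmetry exists if and only if $\Gamma_c$ is reducible for some positive \textup(negative\textup) $c$.
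\end{theorem}

The monodromy step of the proof follows the idea of Manin's theorem of the kernel \cite{Ma63}. We need one fact about the other members of the pencil.

\begin{lemma}
\label{lem4}
If $c$ is not real, then $\Gamma_c$ is irreducible.
\end{lemma}

\begin{proof}
Let $Z$ be a component, of degrees $d,d'\ge1$ over the $t$-line and the $t'$-line. On $Z$ the function $r$ has $nd$ simple zeros and $nd$ simple poles, all at base points. Base points are real, so these $2nd$ points also lie on the conjugate curve $\overline Z\subset\Gamma_{\bar c}$, which differs from $Z$. Hence $2nd\le Z\cdot\overline Z=2dd'$. So $d'\ge n$, which forces $Z=\Gamma_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th4}}]
Replacing $r'(t')$ by $-r'(-t')$ exchanges the currents and voltages of the second plate, up to a common sign and renumbering. It also changes the sign of $c$. So it suffices to treat direct symmetries. Transplantations are symmetries by Lemma~\ref{lem3}, and the last assertion of the theorem follows from the first and the remark after \eqref{TZ}. It remains to show that a direct symmetry $(T,\tilde T)$ is a combination of transplantations. Extend $T$ and $\tilde T$ by zero on constant vectors, so that they are matrices with zero row and column sums.

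\emph{Extreme fields.} As $s\to0$, both $sV_j$ and $-sJ_j$ tend to the residue of $\eta$ at $b_j$. As $s\to1$, both $(s-1)V_{j-1}$ and $(s-1)J_j$ tend to the residue of $r\eta$ at $a_j$. Each residue map is an isomorphism $\Omega\to\bR_0^n$. So the operator $J\mapsto V$ tends to $V_j=-J_j$ in the first limit and to $V_j=J_{j+1}$ in the second. The same is true for the second plate. It follows that
$$
\tilde T=T\qquad\text{and}\qquad T_{k+1,j+1}=T_{kj}.
$$
Let $Q$ be the unique matrix with zero column sums such that $Q_{k+1,j}-Q_{kj}=T_{kj}$. By uniqueness, $Q_{k+1,j+1}=Q_{kj}$.

\emph{A chain with zero periods.} Let $\eta=P\,\d t/B$ give the state $(J,V)$ of the first plate at field $\kappa$. Let $\tilde\eta=\tilde P\,\d t'/B'$ give the state $(\tilde J,\tilde V)$ of the second plate at field $-\kappa$. The state $(TJ,TV)$ has potentials $QV$. Lemma~\ref{lem2}(a) for the second plate and summation by parts give
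\begin{equation}
\sum_{j,k}\bigl(Q_{kj}V_j\tilde J_k+Q_{k+1,j}J_j\tilde V_k\bigr)=0.
\label{bil}
\end{equation}
For $c<0$ let $\gamma_{jk}$ and $\gamma_{jk}'$ be the arcs of $\Gamma_c$ in $G_j\times C_k'$ and $C_j\times G_k'$, oriented by increasing $t$. The first runs from $(b_j,b_k')$ to $(a_{j+1},a_k')$, and the second from $(a_j,a_{k+1}')$ to $(b_j,b_k')$. The real chain
$$
\gamma(c)=\sum_{j,k}\bigl(Q_{kj}\gamma_{jk}+Q_{k+1,j}\gamma_{jk}'\bigr)
$$
therefore has boundary
\begin{equation}
\partial\gamma(c)=\sum_{j,k}T_{kj}\bigl([(b_j,b_k')]+[(a_j,a_k')]\bigr).
\label{bdry}
\end{equation}
Put $\Phi=A(t)B'(t')-cB(t)A'(t')$. On $\Gamma_c$ consider the differential
$$
\omega_c=\frac{r'\tilde\eta}{\d\log r'}\,\eta=\frac{c\,P(t)\tilde P(t')\,\d t}{\partial\Phi/\partial t'}.
$$
With $\rho=|r'|$, each of $\tilde J_k$ and $\tilde V_k$ equals $\int_0^\infty\rho^{-s}(r'\tilde\eta/\d\log r')\,\d\rho/\rho$, taken on the corresponding arc. Substituting $\rho=|cr|$ in the absolutely convergent double integrals turns \eqref{bil} into
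$$
\int_{-\infty}^0|c|^{-s}\biggl(\int_{\gamma(c)}\omega_c\biggr)\frac{\d c}{|c|}=0\qquad\text{for}\quad0<s<1.
$$
By uniqueness for the Mellin transform, $\int_{\gamma(c)}\omega_c=0$ for all $c<0$. When $\Gamma_c$ is smooth, the forms $\omega_c$ with $\deg P\le n-2$ and $\deg\tilde P\le n'-2$ span its holomorphic differentials, by adjunction.

\emph{Monodromy.} Let $\Sigma$ be the set of base points. Let $\mathcal E$ consist of $0$, $\infty$ and the finitely many $c$ for which $\Gamma_c$ is singular. Over $U=\bP^1\setminus\mathcal E$ the pairs $(\Gamma_c,\Sigma)$ form a topologically locally trivial family of smooth connected curves with marked points. Fix a negative $c_0\in U$, and continue $\gamma(c_0)$ along a loop in $U$. Its periods remain zero, by analytic continuation, and its boundary does not change. So its class in $H_1(\Gamma_{c_0},\Sigma;\bR)$ changes by a real absolute class on which all holomorphic differentials vanish. Such a class is zero. Thus the class of $\gamma(c_0)$ is invariant under monodromy.

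Intersection with $\gamma(c_0)$ is then an invariant class in $H^1(\Gamma_{c_0}\setminus\Sigma;\bR)$. With a suitable sign convention, its value on a small circle around a base point is the coefficient of that point in \eqref{bdry}. The function $r'/r$ makes
$$
\mathcal X=(\bP^1\times\bP^1)\setminus\bigcup_{c\in\mathcal E}\Gamma_c
$$
a fibre bundle over $U$ with fibre $\Gamma_{c_0}\setminus\Sigma$. Since $H^2(U;\bR)=0$, the Leray spectral sequence shows that our invariant class extends to a class in $H^1(\mathcal X;\bR)$.

For each irreducible component $Z$ of the removed curves, let $\mu_Z$ be the value of this class on a meridian of $Z$. Near a base point the removed curves are distinct lines through the origin. A small circle around the origin in the line $\Gamma_{c_0}$ is homologous in $\mathcal X$ to the sum of their meridians. Hence \eqref{bdry} gives
\begin{equation}
T_{kj}=\sum_{Z\ni(b_j,b_k')}\mu_Z=\sum_{Z\ni(a_j,a_k')}\mu_Z.
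\label{mu}
\end{equation}

\emph{Conclusion.} Project both sums in \eqref{mu} orthogonally onto the matrices with zero row and column sums. This kills every matrix whose entries depend on only one index. So it kills the contributions of $\Gamma_0$ and $\Gamma_\infty$, which are unions of horizontal and vertical lines. By Lemma~\ref{lem4} it also kills those of all non-real $c$.

Let $T^+$ and $T^-$ be the projected contributions of $c>0$ and $c<0$ to the first sum. For $c>0$, the arc of $\Gamma_c$ in $C_j\times C_k'$ joins $(a_j,a_k')$ to $(b_j,b_k')$. For $c<0$, the arc in $C_j\times G_{k-1}'$ joins $(a_j,a_k')$ to $(b_j,b_{k-1}')$. Therefore \eqref{mu} becomes
$$
T_{kj}=T^+_{kj}+T^-_{kj}=T^+_{kj}+T^-_{k-1,j}.
$$
The columns of $T^-$ are thus constant. They have sum zero, so $T^-=0$. Hence, on $\bR_0^n$, we have $T=\sum\mu_ZT_Z$, summed over the components with $c>0$.
\end{proof}

To list the reducible cases we pass to polynomials. Identify the target $\bH$ of $r$ with the unit disc $\mathbb D$ by a fixed M\"obius map. Suppose that a polynomial $h$ has all its critical values in $\mathbb D$. Then $h^{-1}(\mathbb D)$ is simply connected, and uniformising it turns $h$ into a proper map $r\colon\bH\to\bH$. For $\deg h\ge2$ we call $r$ the \emph{plate of $h$}. Every plate arises in this way: extend the covering $r$ over the outside of $\mathbb D$ by $z\mapsto z^n$. This is the familiar correspondence between lemniscates and Blaschke products; see \cite{EKS11}.

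The problem of when $h(x)-h'(y)$ is reducible goes back to Davenport, Lewis and Schinzel \cite{DLS61}. Its solution \cite[Theorem~1.1]{BKN26}, which uses the classification of finite simple groups, is as follows. For complex polynomials $h,h'$ of degree greater than $1$, the polynomial $h(x)-h'(y)$ is reducible if and only if $h=h_0\circ h_1$ and $h'=h_0'\circ h_1'$ for some polynomials $h_1,h_1'$, where one of the following holds, with $\mu$ a polynomial of degree~$1$:
\begin{itemize}
\item[(i)] $h_0=h_0'$, of degree at least $2$;
\item[(ii)] $h_0=\mu(x^4-4x^2+2)$ and $h_0'=\mu(-x^4+4x^2-2)$;
\item[(iii)] $(h_0,h_0')$ is $\mu$ composed with one of the pairs of degree $7$, $11$, $13$, $15$, $21$ or $31$ in \cite[\S5]{CC99}.
\end{itemize}
Only the next corollary depends on this theorem.

\begin{corollary}
\label{cor1}
Two plates $r,r'$ have a non-zero direct symmetry if and only if
$$
cr=r_0\circ r_1\quad\text{and}\quad r'=r_0'\circ r_1'
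$$
for some $c>0$ and proper holomorphic maps $r_1,r_1'\colon\bH\to\bH$, where $r_0,r_0'$ are the plates of a pair of polynomials of type \textup{(i)}, \textup{(ii)} or \textup{(iii)}. For crossed symmetries, replace $r'(t')$ by $-r'(-t')$.
\end{corollary}

\begin{proof}
Let $cr$ and $r'$ be the plates of $h$ and $h'$. The components of $\Gamma_c$ correspond to the orbits of monodromy on the product of the two fibres over a real value. These fibres consist of real points, so a loop in the lower half-plane acts in the same way as its mirror image. Loops in $\bH$ therefore generate the monodromy. They also generate the monodromy of $h(x)=h'(y)$, and they act in the same way there. So $\Gamma_c$ is reducible exactly when $h(x)-h'(y)$ is.

In a decomposition $h=h_0\circ h_1$, the critical values of $h_0$ are among those of $h$. Restriction to the preimages of $\mathbb D$ then gives $cr=r_0\circ r_1$, and similarly for $h'$. Conversely, if $r_0'(t')=r_0(t)$ is reducible, then so is its preimage $\Gamma_c$. Now apply Theorem~\ref{th4} and the theorem quoted above.
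\end{proof}

The hidden symmetry with $f\ne g$ belongs to type (ii). By \eqref{xi}, the map $\xi$ has one critical point in $\bH$ over $i\tan(x_1+x_2)$ and two over $i\tan(x_1+x_2)\sin2x_0$. For $-r'(-t')$ the roles of these two critical values are exchanged. This is the ramification of the two quartics in (ii).

\section{The inhomogeneous differential equation}
\label{sec:DE}

We deduce Theorem~\ref{th1} from \eqref{det} and a linear system for the single integrals.

\begin{lemma}
\label{lem5}
The pair $(u,v)=(u_\kappa,v_\kappa)$ satisfies
\begin{gather}
\partial_gu=-\frac{\kappa v}m,\qquad\partial_fv=\frac{\kappa u}m,
\label{S1}\\
(M_f+\kappa^2E)u=\frac{\kappa q}{m^2}\,\partial_g(mv),\qquad
(M_g+\kappa^2E)v=-\frac{\kappa p}{m^2}\,\partial_f(mu).
\label{S2}
\end{gather}
If $(u,v)$ is any solution on $0<f,g<1$, then so is $(\hat u,-\hat v)$.
\end{lemma}

\begin{proof}
Put $z=\cos2\alpha$, $\sigma=\sin2\alpha$ and $\ell=1-fg-(f-g)z$. Differentiating $\sinh W$ gives
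$$
\partial_fW=\frac1m\sqrt{\frac YX},\qquad\partial_gW=-\frac1m\sqrt{\frac XY},\qquad\partial_\alpha W=\frac{2\ell}{\sigma\sqrt{XY}}.
$$
So the integrands $\mathsf u=e^{\kappa W}X^{-1/2}$ and $\mathsf v=e^{\kappa W}Y^{-1/2}$ already satisfy \eqref{S1}. We claim that
\begin{equation}
(M_f+\kappa^2E)\mathsf u-\frac{\kappa q}{m^2}\,\partial_g(m\mathsf v)
=\partial_\alpha\biggl(\sigma e^{\kappa W}\Bigl(\frac{1-f^2}{2X^{3/2}}+\frac{\kappa(f+g)}{XY^{1/2}}\Bigr)\biggr).
\label{cert}
\end{equation}
After division by $e^{\kappa W}$, both sides are quadratic polynomials in $\kappa$. The constant terms agree because
$$
M_fX^{-1/2}=(1-f^2)\bigl(zX^{-3/2}-3f\sigma^2X^{-5/2}\bigr).
$$
The coefficients of $\kappa^2$ agree if $pY^2+qX^2+m^2EXY=2(f+g)m^2\ell$. This is the product of the identities
$$
gX+fY=(f+g)m,\qquad(1-g^2)X+(1-f^2)Y=2m\ell.
$$
The coefficients of $\kappa$ agree if
\begin{multline*}
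\frac{3p(z-f)Y}{mX^2}+\frac YX\,\partial_f\frac pm-\frac{qf}{m^2}+\frac{q(z+g)}{mY}\\
=\frac{(1-f^2)\ell}{X^2}+\frac{2(f+g)}X\biggl(z-(1-z^2)\Bigl(\frac{2f}X-\frac gY\Bigr)\biggr).
\end{multline*}
Each side is a cubic in $z$ divided by $X^2Y$, so four checks suffice for generic $f,g$. On both sides:
\begin{itemize}
\item the coefficient of $X^{-2}$ at $X=0$ is $3(f+g)(1-f^2)^2/(2f)$;
\item the coefficient of $Y^{-1}$ at $Y=0$ is $-(1-g^2)^2/(2m)$;
\item the value at $z=\infty$ is $(f+g)/(2f)$;
\item the value at $z=1$ is $(1+3f+3g+fg)/(1-f)^2$.
\end{itemize}
This proves \eqref{cert}. Since $\sigma e^{\kappa W}=O(\sigma^{1-|\kappa|})$, integration over $\alpha$ gives the first equation in \eqref{S2}. The second follows from $u_\kappa(g,f)=v_{-\kappa}(f,g)$.

For the last assertion, note that $(f,g)\mapsto(f^*,g^*)$ fixes $E$ and sends $m$, $p$, $q$ to
$$
\frac{2m}{(1+f)(1+g)},\qquad\frac{4p}{(1+f)^4},\qquad\frac{4q}{(1+g)^4}.
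$$
Also $\d f^*/\d f=-2/(1+f)^2$. The chain rule then shows that the two operations in \eqref{hat} commute with $M_f$ and $M_g$, respectively, and that $(\hat u,\hat v)$ satisfies \eqref{S1} and \eqref{S2} with $-\kappa$ in place of $\kappa$. Changing the sign of $\kappa$ in the system is equivalent to changing the sign of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
For two solutions $(u,v)$ and $(\tilde u,\tilde v)$ of \eqref{S1} and \eqref{S2}, put
$$
D=u\tilde v-\tilde uv,\qquad
D_1=p(\tilde u\,\partial_fu-u\,\partial_f\tilde u),\qquad
D_2=q(\tilde v\,\partial_gv-v\,\partial_g\tilde v).
$$
By \eqref{S1},
$$
\partial_fD=\tilde v\,\partial_fu-v\,\partial_f\tilde u,\qquad\partial_gD=u\,\partial_g\tilde v-\tilde u\,\partial_gv.
$$
Hence $M_fD=\tilde vM_fu-vM_f\tilde u+\kappa D_1/m$, and \eqref{S2} gives
$$
(M_f+\kappa^2E)D=\frac\kappa m(D_1+D_2).
$$
Moreover, \eqref{S2} applied to $\partial_fD_1=\tilde uM_fu-uM_f\tilde u$, and \eqref{S1} applied to $\partial_fD_2$, give
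$$
\partial_fD_1=\partial_fD_2=-\frac{\kappa q}{m^2}\,\partial_g(mD).
$$
The system is invariant under $(f,g,u,v,\kappa)\mapsto(g,f,v,u,-\kappa)$. So the last two displays also hold with $f,p$ and $g,q$ interchanged.

The pair $(u_+,v_-)$ is a solution, being the mean of $(u_\kappa,v_\kappa)$ and $(u_{-\kappa},-v_{-\kappa})$. By Lemma~\ref{lem5}, so is $(\hat u_+,-\hat v_-)$. Take $(u,v)=(\hat u_+,-\hat v_-)$ and $(\tilde u,\tilde v)=(u_+,v_-)$. Then $D=2\sin\frac{\pi\kappa}2\cdot\cI$ by \eqref{det}. For $0<f,g<1$ and $\kappa\ne0$, the differential equations in \eqref{sys1} and \eqref{sys2} therefore hold with $N=-\kappa(D_1+D_2)/\sin\frac{\pi\kappa}2$. The function $N=-2m(M_f+\kappa^2E)\cI$ is analytic for all $f,g,\kappa\in(-1,1)$, so the equations hold throughout this range.

It remains to find $N_\kappa(0,0)=-2\,\partial_f\cI(0,0)$. At $f=g=0$ we have $e^W=\tan\alpha$, $\partial_fW=1$ and $u_-=v_-=0$. So $\partial_f\cI(0,0)$ is the even part, in $\kappa$, of
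\begin{multline*}
\iint_{\pi/2>\alpha>\beta>0}(2\kappa+\cos2\alpha)\tan^\kappa\alpha\,\tan^\kappa\beta\,\d\alpha\,\d\beta\\
=\frac\kappa2\,u_\kappa(0,0)^2-\frac12\int_0^{\pi/2}\tan^{2\kappa}\beta\,\sin2\beta\,\d\beta.
\end{multline*}
Here we used $\frac\d{\d\alpha}(\tan^\kappa\alpha\sin2\alpha)=2(\kappa+\cos2\alpha)\tan^\kappa\alpha$. The first term on the right is odd in $\kappa$. The last integral is $\Gamma(1+\kappa)\Gamma(1-\kappa)=\pi\kappa/\sin\pi\kappa$. This completes the proof.
\end{proof}

\section{Final remarks}
\label{sec:FR}

Every splitting of a curve $\Gamma_c$ with $c>0$ yields identities between double integrals. Scale $r$ so that $c=1$. Suppose that the state with potential $\varphi'$ is transplanted along $Z$ from the one with potential $\varphi$, and that $\tilde\varphi$ is transplanted back from $\tilde\varphi'$, all at one field. The two transplantations have transposed matrices, and both commute with the cyclic shift of indices. Hence Lemma~\ref{lem2}(b) gives
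$$
\oint\varphi'\,\d\tilde\varphi'=\oint\varphi\,\d\tilde\varphi
$$
for $\kappa\ne0$, and by continuity for $\kappa=0$. Together with Theorems~\ref{th1} and~\ref{th2}, this supplies more general integrals with transformation properties, as anticipated in \cite{BZ19}.

The factorisation \eqref{split} was suggested by Richelot's correspondence, which underlies the arithmetic-geometric mean in genus two \cite{BM88}. In type (iii) with seven contacts, $T_Z$ is the incidence matrix of the Fano plane or its complement, so $T_Z^{\mathsf t}T_Z=2$ on $\bR_0^7$. The resistance operators $J\mapsto\varphi$ of the two plates are then orthogonally conjugate at every field.

Theorem~\ref{th4} concerns symmetries that hold at all fields and keep currents and voltages apart. We have not classified linear maps that mix the two, nor identities that hold only to first order in the field.

\end{document}
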